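\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\head}[1]{\par\bigskip\noindent #1\par\nopagebreak\medskip}
\newcommand{\subhead}[1]{\par\medskip\noindent #1\par\nopagebreak\medskip}
\newcommand{\stmt}[2]{\par\medskip\noindent #1\ {\itshape #2}\par\medskip}
\newcommand{\done}{\hfill$\square$\par\medskip}
\newcommand{\cP}{\mathcal{P}}

\title{A Short Construction of a Finitely Based Variety\\
with Solvable, but not Uniformly Solvable,\\ Word Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mekler, Nelson and Shelah proved that there is a finitely based variety of
finite type in which each finitely presented algebra has a solvable word
problem, although no one algorithm serves for all finite presentations. We
give a short proof of their theorem which assumes only the unsolvability of
the halting problem. The variety has one binary operation, two constants and
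finitely many unary operations, and its laws involve a single variable. The
same argument yields their recursively based example with laws involving no
variables.
\end{abstract}

\head{\S0. INTRODUCTION}

One can ask two things of the word problem for a variety $V$:

(1) that each finite presentation have its own algorithm for deciding
equality of terms in the algebra it presents in $V$;

(2) that a single algorithm decide this, taking the presentation as part of
its input.

\noindent
The word problem for $V$ is called \emph{solvable} if (1) holds, and
\emph{uniformly solvable} if (2) holds. Mekler, Nelson and Shelah [7] showed
that (1) does not imply (2), even for finitely based varieties of finite type.
The purpose of this paper is to give a simple proof of that theorem
(Theorem~4.4).

We know of two earlier finitely based examples. In [7], a Turing machine runs
on a space-time grid inside the algebra. A presentation may identify points of
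the grid, and most of that paper is spent controlling the consequences: it
separates degenerate from non-degenerate presentations, and for the latter it
builds a tower of partial congruences, with an inductive hypothesis for each
of ten operations. Deli\'c [3] converts a class of multisorted structures into
a discriminator variety. His variety has the further property that its
equational theory is undecidable, which we do not claim for ours. For examples
with a recursive basis in place of a finite one, see Wells [9], Crvenkovi\'c
and Deli\'c [1], and Crvenkovi\'c and Dolinka [2].

Our variety checks proposed computations instead of running a machine. A
proposed computation is a term $x$ built from unary operations
$f_1,\ldots,f_m$. Two words are calculated from $x$ by recursion, and they
agree for some $x$ exactly when the machine halts. A binary operation $K$ is
required to have $K(x,y)=0$ when $y$ is the first word and $K(x,y)=1$ when $y$
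is the second. So deciding whether $0=1$ follows from a presentation is as
hard as the halting problem. On the other hand, $x$ is itself an argument of
$K$, so no search is needed to see whether one of these laws applies to a
given pair. Moreover, the laws force nothing except the values of certain
operations and, possibly, the equation $0=1$. As a result, a finite piece of
any finitely presented algebra can be completed to a computable member of the
variety by simply reading the laws as definitions. One construction covers all
presentations, and no congruence has to be analysed.

The ingredients have precedents. The pair of words comes from Post's
correspondence problem [8], and Lemma~2.1 is a form of the textbook reduction
to that problem (see [5, \S8.5]). Completing a finite partial algebra by
formal terms goes back to Evans [4]; see [6, \S2] for a recent account in the
case where there are no laws. From [7] we take the ideas of letting a
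comparison operation signal halting by $0=1$, and of giving each algorithm
finitely many facts about its algebra in advance. What is new here is the
choice of laws, and the short proof of solvability which it permits.

\head{\S1. DEFINITIONS}

For a set $X$, let $FX$ be the set of terms in the variables $X$, in the type
under discussion. A \emph{finite presentation} $\cP=(X,E)$ consists of a
finite set $X$ of generators and a finite set $E$ of equations between members
of $FX$, called relations. A \emph{model} of $\cP$ in a variety $V$ is an
algebra $C\in V$ together with an assignment $X\to C$ under which the
relations hold. Whenever an assignment $X\to C$ has been fixed, $t^C$ denotes
the value of $t\in FX$.

The algebra \emph{presented} by $\cP$ in $V$ is the model $A$, generated by
the values of $X$, in which $s^A=t^A$ holds if and only if $s^C=t^C$ for every
model $C$ of $\cP$ in $V$. The \emph{word problem} for $\cP$ is to decide,
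given $s,t\in FX$, whether $s^A=t^A$.

A word $u=a_1\cdots a_k$ in unary operation symbols acts by composition:
$u(x)$ is the term $a_1(\cdots a_k(x)\cdots)$, and $u(x)$ is $x$ if $u$ is
empty.

\head{\S2. THE FINITELY BASED VARIETY}

\subhead{2.1 HALTING AS AN EQUATION BETWEEN WORDS}

Fix a deterministic Turing machine with unsolvable halting problem. Let
$\Gamma$ be its tape alphabet, with blank $\beta$, and let $Q$ be its set of
states. We assume that there is no instruction for the halting state $h$, that
there is one for every other state and every scanned letter, and that $h$ is
not the initial state. Put
$\Delta=\Gamma\cup Q\cup\{\langle\,,\rangle\}$, a disjoint union. A
configuration is written as a word $\langle yqz\rangle$ with $y,z\in\Gamma^*$
and $q\in Q$. The head scans the first letter of $z$, or a blank if $z$ is
empty. Consider the following finite set of rewriting rules.
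\begin{itemize}
\item If in state $q$, scanning $a$, the machine prints $a'$, enters $q'$ and
moves right: $qa\to a'q'$.
\item If it moves left instead: $bqa\to q'ba'$ for $b\in\Gamma$, and
$\langle qa\to\langle q'\beta a'$.
\item For each state $q\ne h$: $q\rangle\to q\beta\rangle$.
\item For each $b\in\Delta\setminus Q$: $bh\to h$ and $hb\to h$.
\end{itemize}
Write $y\Rightarrow z$ if $z$ results from $y$ by applying one rule to a
subword, and $\Rightarrow^*$ for the reflexive transitive closure. A
configuration whose state is not $h$ can be rewritten in exactly one way,
which either writes out the scanned blank or performs the next move. Once $h$
appears, the other letters can be erased. So the machine halts from an initial
configuration $w$ if and only if $w\Rightarrow^*h$.

Let $\Sigma=\Delta\cup\{\#\}$, where $\#$ is a new letter. Let
$(u_1,v_1),\ldots,(u_m,v_m)$ list the pairs $(u,v)$ for which $u\to v$ is a
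rule, together with the pairs $(a,a)$ for $a\in\Sigma$. For a finite, possibly
empty, sequence $J=(i_1,\ldots,i_k)$ of indices, put
$u_J=u_{i_1}\cdots u_{i_k}$ and $v_J=v_{i_1}\cdots v_{i_k}$.

\stmt{Lemma 2.1.}{The machine halts from the initial configuration $w$ if and
only if $h\#u_J=v_J\#w$ for some $J$.}

\noindent
Proof. Suppose $w=w_0\Rightarrow w_1\Rightarrow\cdots\Rightarrow w_n=h$; here
$n\ge1$. Each pair $(w_{j-1},w_j)$ is a concatenation of listed pairs, namely
one rule and some pairs $(a,a)$. Joining these with $(\#,\#)$ gives a sequence
$J$ with
\[
u_J=w_{n-1}\#\cdots\#w_0,\qquad v_J=w_n\#\cdots\#w_1 .
\]
Then $h\#u_J$ and $v_J\#w$ both equal $w_n\#\cdots\#w_0$.

Conversely, suppose $h\#u_J=v_J\#w$. Cut $J$ at the occurrences of $(\#,\#)$,
the only pair containing $\#$. This gives $u_J=y_n\#\cdots\#y_1$ and
$v_J=z_n\#\cdots\#z_1$, where $n\ge 1$, $y_j,z_j\in\Delta^*$ and
$y_j\Rightarrow^*z_j$. Comparing the two sides of the equation block by block,
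we get $w=y_1$, $z_j=y_{j+1}$ for $j<n$, and $z_n=h$. Hence
$w\Rightarrow^*h$. \done

\subhead{2.2 DEFINITION OF THE VARIETY}

The operations of $V$ are:

\smallskip
CONSTANTS: $0$, $1$

UNARY: the letters of $\Sigma$, and $f_1,\ldots,f_m$, $L$, $R$

BINARY: $K$.
\smallskip

\noindent
It is defined by the following $2m+2$ laws, where $1\le i\le m$:
\[
\begin{array}{lll}
\mbox{I}\qquad & Lf_i(x)\approx u_iL(x), & Rf_i(x)\approx v_iR(x);\\[6pt]
\mbox{II} & K(x,h\#L(x))\approx 0,\qquad & K(x,R(x))\approx 1.
\end{array}
\]
For $J=(i_1,\ldots,i_k)$ we write $f_J=f_{i_1}\cdots f_{i_k}$.

\head{\S3. NON-UNIFORM SOLVABILITY OF THE WORD PROBLEM}

\stmt{Theorem 3.1.}{The word problem for $V$ is not uniformly solvable.}

\noindent
Proof. For an initial configuration $w$, let $\cP_w$ have one generator $e$
and the two relations
\[
L(e)\approx e,\qquad R(e)\approx \#w(e).
\]
Since $\cP_w$ is computable from $w$, it suffices to show that $0=1$ in the
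algebra presented by $\cP_w$ if and only if the machine halts from $w$.

Suppose that it halts. Take $J$ as in Lemma~2.1 and put $x=f_J(e)$. By laws~I
and the relations,
\[
h\#L(x)=h\#u_J(e)=v_J\#w(e)=R(x).
\]
So laws~II give $0=K(x,h\#L(x))=K(x,R(x))=1$.

Suppose that it does not halt. We exhibit a model of $\cP_w$ in $V$ with
$0\ne1$. Its elements are the words over the alphabet
$\Sigma\cup\{f_1,\ldots,f_m\}$, and each letter of this alphabet acts by
prefixing itself. Let $e$ be the empty word, and let $0$ and $1$ be any two
distinct words. For a word $z$, let $J(z)$ be the sequence of subscripts of
the letters $f_i$ in $z$, read from left to right. Define
\[
L(z)=u_{J(z)},\qquad R(z)=v_{J(z)}\#w,\qquad
K(z,y)=\begin{cases}1&\text{if }y=R(z),\\ 0&\text{otherwise.}\end{cases}
\]
The relations, laws~I and the second law of II hold by definition. The first
law of II holds because, by Lemma~2.1, $h\#L(z)\ne R(z)$ for every $z$. \done

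\head{\S4. SOLVABILITY OF THE WORD PROBLEM}

\subhead{4.1 PLAN OF THE PROOF}

\stmt{Theorem 4.1.}{Every finite presentation has solvable word problem
relative to $V$.}

Fix a finite presentation $\cP=(X,E)$, and let $A$ be the algebra it presents
in $V$. We shall extend a finite part of the operation tables of $A$ to a
computable model $C$ of $\cP$ which maps homomorphically back to $A$. Two
terms can then be compared by evaluating them in $C$.

\subhead{4.2 THE FINITE TABLE}

Let $S_0$ consist of the generators, the constants, and all subterms of the
two sides of the relations. Form $S$ by adding to $S_0$, for each member of
$S_0$ of the form $f_i(s)$, the four terms
\begin{equation}\tag{$*$}
Lf_i(s),\qquad u_iL(s),\qquad Rf_i(s),\qquad v_iR(s)
\end{equation}
and their subterms. Then $S$ is finite and closed under subterms. Every member
of $S\setminus S_0$ begins with $L$, $R$ or a letter of $\Sigma$. Hence
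\emph{whenever $f_i(s)\in S$, the four terms $(*)$ belong to $S$.}

Let $B=\{s^A\mid s\in S\}$. The \emph{table} is the finite list of equations
\[
\sigma(s_1^A,\ldots,s_n^A)=s^A,\qquad\text{one for each }
s=\sigma(s_1,\ldots,s_n)\in S,
\]
where $\sigma$ is an operation symbol of arity $n\ge0$. These are equations
about elements of $B$, and they are true in $A$. We do not claim that the
table can be computed from $\cP$. Being finite, it can be built into the
algorithm for $\cP$.

\subhead{4.3 DEFINITION OF $C$}

The underlying set of $C$ is $FB$, the set of terms in which the elements of
$B$ serve as variables. To distinguish these formal terms from values of
operations, we write them with square brackets, as $\sigma[t_1,\ldots,t_n]$.
Let $\pi:FB\to A$ be evaluation in $A$, so that $\pi(b)=b$ for $b\in B$. The
operations of $C$ are given by the following clauses, in which $t$ ranges over
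$FB$.

\begin{itemize}
\item[(a)] $\sigma^C(b_1,\ldots,b_n)=b$ if $\sigma(b_1,\ldots,b_n)=b$ is in the
table.
\item[(b)] $L^C(f_i[t])=u_i^CL^C(t)$ and $R^C(f_i[t])=v_i^CR^C(t)$.
\item[(c)] $K^C(t,h^C\#^CL^C(t))=0^A$ and $K^C(t,R^C(t))=1^A$.
\item[(d)] $\sigma^C(t_1,\ldots,t_n)=\sigma[t_1,\ldots,t_n]$ in all other cases.
\end{itemize}

\stmt{Lemma 4.2.}{These clauses define computable operations on $FB$, and
$\pi$ is a homomorphism from $C$ to $A$.}

\noindent
Proof. Any value given by (a) or (d) satisfies the homomorphism condition, by
the truth of the table in $A$ and the definition of $\pi$. The constants, the
letters of $\Sigma$ and the $f_i$ are governed by these two clauses alone, so
they are well defined, computable, and preserved by $\pi$.

Next, $L^C$ is defined and computed by recursion on the length of its
argument. Clauses (a) and (b) do not overlap, since $f_i[t]\notin B$. In case
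(b), induction and laws~I in $A$ give
\[
\pi L^C(f_i[t])=u_i^AL^A(\pi t)=L^Af_i^A(\pi t)=L^A(\pi(f_i[t])).
\]
So $\pi$ preserves $L$. The same argument applies to $R$.

Finally, consider $K^C(t,t')$. Clause (a) and the two halves of (c) may
overlap. But each of them, when it applies, prescribes an element of $B$ which
is equal to $K^A(\pi t,\pi t')$. For (a) this holds because the table is true
in $A$. For (c) it holds because $\pi$ preserves the unary operations and $A$
satisfies laws~II. Hence the prescriptions agree, and $\pi$ preserves $K$. To
compute $K^C(t,t')$, consult the table and compare $t'$ with the two terms
$h^C\#^CL^C(t)$ and $R^C(t)$. \done

Assign to each generator $x\in X$ the element $x^A$ of $B\subseteq C$.

\stmt{Lemma 4.3.}{With this assignment, $C$ is a model of $\cP$ in $V$.}

\noindent
Proof. By (a) and induction on terms, $s^C=s^A$ for all $s\in S$. In
particular the relations of $\cP$ hold in $C$. Also $0^C=0^A$ and $1^C=1^A$,
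so laws~II hold by (c).

It remains to check laws~I, for a given $i$, at an element $t\in C$. If
$f_i^C(t)=f_i[t]$, they are clause (b). Otherwise $f_i^C(t)$ comes from the
table, so $t=s^A=s^C$ for some $s$ with $f_i(s)\in S$. The terms $(*)$ then
belong to $S$, and so
\[
(Lf_i(s))^C=(Lf_i(s))^A=(u_iL(s))^A=(u_iL(s))^C .
\]
That is, $L^Cf_i^C(t)=u_i^CL^C(t)$. The same argument applies to $R$. \done

\noindent
Proof of Theorem 4.1. Let $s,t\in FX$. If $s^A=t^A$, then $s^C=t^C$ by
Lemma~4.3. Conversely, $\pi$ is a homomorphism with $\pi(x^C)=x^A$ for
$x\in X$, so $s^C=t^C$ implies $s^A=\pi(s^C)=\pi(t^C)=t^A$. Thus we decide
whether $s^A=t^A$ by computing the formal terms $s^C$ and $t^C$, using
Lemma~4.2, and seeing whether they are identical. \done

Theorems 3.1 and 4.1 together give the main result of [7] (Theorem~5.5 there).

\stmt{Theorem 4.4.}{The variety $V$ is of finite type and finitely based, and
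its word problem is solvable but not uniformly solvable.}

\head{\S5. A RECURSIVE BASIS WITHOUT VARIABLES}

A small change in the construction also gives Theorem~6.4 of [7]. Add a
constant $c$ to the type. Let $W$ be the variety defined by the instances of
laws I and II in which $x$ is replaced by a term $f_J(c)$. This is a recursive
set of laws in which no variable occurs.

\stmt{Theorem 5.1.}{The word problem for $W$ is solvable but not uniformly
solvable.}

\noindent
Proof. Add the relation $e\approx c$ to $\cP_w$. The derivation of $0=1$ in
Theorem~3.1 then uses only laws of $W$, and the model built there lies in $W$
if $c$ is the empty word. So the word problem is not uniformly solvable.

For solvability, let $A$ be finitely presented in $W$. Define $S$, $B$, the
table and $\pi$ as in \S4, and define the constants, the letters of $\Sigma$
and the $f_i$ on $C$ by (a) and (d). Let $O$ be the set of all elements
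$f_J^C(c^C)$. This set is decidable. Indeed, the finite set $O\cap B$ can be
built into the algorithm, and an element outside $B$ belongs to $O$ exactly
when it has the form $f_i[t]$ with $t\in O$ and $f_i^C(t)=f_i[t]$.

Now define $L^C$, $R^C$ and $K^C$ as before, but impose (b) and (c) only for
$t\in O$. In treating an element $t$, the proofs of Lemmas 4.2 and 4.3 use
laws I and II in $A$ only at $x=\pi t$. For $t\in O$ we have
$\pi t=(f_J(c))^A$ for some $J$, so these instances hold in $A$. Hence $C$ is
computable, $\pi$ is a homomorphism, the relations hold in $C$, and laws I and
II hold in $C$ at every element of $O$. The last statement says that $C\in W$,
and the proof ends as for Theorem~4.1. \done

\head{REFERENCES}

\noindent
[1] S. Crvenkovi\'c and D. Deli\'c. A variety with locally solvable but
globally unsolvable word problem. Algebra Universalis 35 (1996) 420--424.

\smallskip\noindent
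[2] S. Crvenkovi\'c and I. Dolinka. Undecidable varieties with solvable word
problems II. Novi Sad J. Math. 26, no.~2 (1996) 21--30.

\smallskip\noindent
[3] D. Deli\'c. A finitely axiomatizable undecidable equational theory with
recursively solvable word problems. Trans. Amer. Math. Soc. 352 (2000)
3065--3101. See also Some Problems in General Algebra, Ph.D. thesis,
University of Waterloo, 1998.

\smallskip\noindent
[4] T. Evans. The word problem for abstract algebras. J. London Math. Soc. 26
(1951) 64--71.

\smallskip\noindent
[5] J. E. Hopcroft and J. D. Ullman. Introduction to Automata Theory,
Languages, and Computation. Addison-Wesley, 1979.

\smallskip\noindent
[6] Y. Jia, H. T. Koh and B. Khoussainov. Almost free algebras: from the word
problem to elimination of quantifiers. arXiv:2604.23967 (2026).

\smallskip\noindent
[7] A. H. Mekler, E. Nelson and S. Shelah. A variety with solvable, but not
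uniformly solvable, word problem. Proc. London Math. Soc. (3) 66 (1993)
225--256; arXiv:math/9301203.

\smallskip\noindent
[8] E. L. Post. A variant of a recursively unsolvable problem. Bull. Amer.
Math. Soc. 52 (1946) 264--268.

\smallskip\noindent
[9] B. Wells. Pseudorecursive Varieties and Their Implications for Word
Problems. Ph.D. thesis, University of California, Berkeley, 1982.

\end{document}
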